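\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Lang}{\mathcal{L}}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title[HD$0$L ultimate periodicity]{An elementary solution of the HD$\mathbf{0}$L ultimate periodicity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof that the HD$0$L ultimate periodicity problem is decidable, in which the period is bounded by a divisibility property of lengths.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and its known solutions}

This paper is about the following decision problem, known as the {\em HD$0$L ultimate periodicity problem}.

\medskip

{\bf Input:}
Morphisms $\sigma : A^*\to A^*$ and $\phi : A^*\to B^*$, where $A$ and $B$ are finite alphabets, and a word $w\in A^*$.

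{\bf Question:}
Does $(\phi(\sigma^n(w)))_n$ converge to a sequence of the form $uv^\omega=uvvv\cdots$, with $u,v\in B^*$ and $v$ non-empty?

\medskip

Here words $W_n$ converge to $x\in B^{\mathbb N}$ if each prefix of $x$ is a prefix of $W_n$ for all large $n$. Equivalently, $|W_n|\to\infty$ and $W_n^\omega\to x$ in the product topology. The morphisms may be erasing, and the existence of the limit is not assumed.

\begin{theo}
\label{theo:main}
There is an algorithm that solves the HD$0$L ultimate periodicity problem. When the answer is positive, it computes suitable words $u$ and $v$.
\end{theo}

The D$0$L case, where $\phi$ is the identity, goes back to \cite{HL86} and \cite{Pa86}, and the case of automatic sequences to \cite{Ho86}. Theorem \ref{theo:main} is due to F.~Durand \cite{Du13}. For morphic sequences, which are the main case, it was obtained independently by I.~Mitrofanov \cite{Mi11}.

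Both authors first make $\phi$ letter-to-letter, by an effective form of a theorem of Cobham (see \cite{CN03}). They then deal with the non-growing letters following \cite{Pa84}, and arrive at a primitive substitution, where most of the difficulty lies. Durand appeals at that point to \cite{Du12}, which rests on linear recurrence estimates and on the finiteness theorem for derived sequences of \cite{Du98}. Mitrofanov develops a theory of Rauzy schemes.

The proof below uses none of these tools, nor the Perron--Frobenius theory. Its key point is that the least period divides certain lengths. This alone bounds the period, unless these lengths stay in fixed proportions, and in that case the pigeonhole principle suffices.

\subsection{Organization of the paper}

Section \ref{section2} fixes the notation and introduces a convenient class of endomorphisms, which we call normal.

Section \ref{section3} treats the image $x$ of a fixed point of a normal endomorphism. A given period is easy to test, so we only need an upper bound for the least ultimate period $p$ of $x$. We choose a suitable letter $b$ and consider the return words $r$ to $b$. As soon as $|\phi(\sigma^n(b))|\geq p$, the integer $p$ divides all the lengths $\ell_n(r)=|\phi(\sigma^n(r))|$. There are three cases.

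\begin{enumerate}
\item
There are infinitely many return words. Then some difference $\ell_n(r)-\ell_n(r')$ is a non-zero constant, and $p$ divides it (Lemma \ref{lemma:infinite}).
\item
There are finitely many, and for no $n$ are the ratios $\ell_{n+1}(r)/\ell_n(r)$ all equal. These ratios get arbitrarily close to one another. But at the first $n$ with $\ell_n(b)\geq p$ they are fractions with small denominators, so this $n$ is bounded (Lemma \ref{lemma:ratios}).
\item
There are finitely many, and the ratios become equal. Then the words $\phi(\sigma^n(r))$ can be cut into a fixed number of blocks of equal length, and we wait until the pattern of equalities between the blocks repeats (Lemma \ref{lemma:blocks}).
\end{enumerate}

Section \ref{section4} reduces an arbitrary input to normal endomorphisms and completes the proof of Theorem \ref{theo:main}.

\subsection{Credits and comments}

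The plan of finding the period in a minimal part of the substitution, and then testing it on the whole sequence, is that of \cite{Du13} and \cite{Mi11}. The test (Lemma \ref{lemma:test}) is a known result, see \cite{HHKR10}. The passage to residue classes and the deletion of letters in Section \ref{section4} are variants of steps in \cite{Du13} and \cite{CN03}.

The action of a substitution on return words comes from \cite{Du98}. We need it only for a single letter. The divisibility property (Lemma \ref{lemma:divides}) is an elementary relative of the criteria for eigenvalues of substitution systems in \cite{Host86} and \cite{FMN96}. The eigenvector condition that separates the last two cases, and the idea of cutting into blocks of equal length, go back to \cite{De78}. In \cite{KM21} such a condition on return words is shown to characterize the automatic sequences among the non-periodic primitive substitutive ones. Our third case is thus essentially the automatic case of \cite{Ho86}, and we settle it by a pigeonhole argument in the spirit of \cite{Du12}. The averaging step in the second case is the classical contraction argument for positive stochastic matrices. What is new, to our knowledge, is the use of lengths to bound the period in the first two cases.

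We make no claim about complexity. We also do not decide whether $(\phi(\sigma^n(w)))_n$ converges to an arbitrary limit, a question raised in \cite{Du13}.

\section{Words, morphisms and normal endomorphisms}
\label{section2}

\subsection{Words and sequences}

Words are finite, the empty word is $\epsilon$, and a {\em sequence} is an element of $A^{\mathbb N}$. Let $x$ be a word or a sequence. We write $\Lang_k(x)$ for its set of factors of length $k$. An integer $p\geq 1$ is a {\em period} of $x$ if $x_i=x_{i+p}$ whenever both letters are defined. A sequence is {\em periodic} if it has a period, and {\em ultimately periodic} if it has a periodic suffix. If $p<q$ are periods of a sequence then so is $q-p$. Hence its periods are the multiples of the least one.

For a word $u$, let $\iota(u)$ be the word obtained by keeping only the first occurrence of each letter. For instance, $\iota(babca)=bac$.

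\subsection{Morphisms}

A morphism is {\em non-erasing} if it sends no letter to $\epsilon$. It then also acts on sequences. Let $\sigma$ be a non-erasing endomorphism of $A^*$. A letter $c$ is {\em growing} if $|\sigma^n(c)|\to\infty$, and a word is {\em stable} if it contains no growing letter. If $\sigma(a)=at$ with $a\in A$ and $t\neq\epsilon$, then $\sigma$ is {\em prolongable} on $a$, and $(\sigma^n(a))_n$ converges to the fixed point
$$
\sigma^\omega(a)=a\,t\,\sigma(t)\,\sigma^2(t)\cdots .
$$

\subsection{Normal endomorphisms}

We call $\sigma$ {\em normal} if it is non-erasing and
$$
\iota(\sigma^2(u))=\iota(\sigma(u))\quad\hbox{for all } u\in A^* .
$$
The words $\sigma^n(u)$, $n\geq 1$, then contain the same letters, and these letters first appear in the same order.

\begin{lemma}
\label{lemma:stable}
If $\sigma$ is normal, then each letter $c$ either is growing or satisfies $\sigma^2(c)=\sigma(c)$.
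\end{lemma}

\begin{proof}
Let $S$ be the common set of letters of the words $\sigma^n(c)$, $n\geq1$. If $|\sigma(e)|\geq2$ for some $e\in S$, the lengths of these words increase strictly. Otherwise $\sigma$ maps $S$ onto $S$. Each $e\in S$ is then $\sigma(e')$ for some $e'\in S$, and $\sigma(e)=\iota(\sigma^2(e'))=\iota(\sigma(e'))=e$.
\end{proof}

In particular the growing letters of a normal $\sigma$ are computable. If $s$ is stable, then $\sigma^n(s)=\sigma(s)$ for all $n\geq1$, and $\sigma(s)$ is stable. The image of a growing letter is not stable.

\begin{lemma}
\label{lemma:limit}
Let $\sigma$ be normal and let $w$ be a word that is not stable. Then $(\sigma^n(w))_n$ converges to a sequence $sz$, where $s$ is a word and $z$ is of one of the following types:
\begin{itemize}
\item[(I)] $z=t^\omega$ for a non-empty word $t$;
\item[(II)] $z=\sigma^\omega(b)$, where $\sigma(b)=bt$ and $t$ is not stable.
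\end{itemize}
Such a description of the limit can be computed.
\end{lemma}

\begin{proof}
Write $\sigma(w)=s_0bw'$ with $s_0$ stable and $b$ growing. By normality, $b$ is also the first growing letter of $\sigma^2(w)=\sigma(s_0)\sigma(b)\sigma(w')$, and therefore of $\sigma(b)$. So $\sigma(b)=t_0bt_1$ with $t_0$ stable. For $n\geq1$, the word $\sigma^{n+1}(w)$ begins with
$$
\sigma(s_0)\,\sigma^n(b)=\sigma(s_0)\,\sigma(t_0)^{n-1}\,t_0\,b\,t_1\,\sigma(t_1)\cdots\sigma^{n-1}(t_1).
$$
If $t_0\neq\epsilon$, the limit is $\sigma(s_0)\sigma(t_0)^\omega$. If $t_0=\epsilon$, then $t_1\neq\epsilon$ and the limit is $\sigma(s_0)\sigma^\omega(b)$. This gives type (II) unless $t_1$ is stable, in which case the limit is $\sigma(s_0)bt_1\sigma(t_1)^\omega$.
\end{proof}

\section{Ultimate periodicity of images of fixed points}
\label{section3}

Throughout this section $\sigma$ is normal and prolongable on $a$, the morphism $\phi$ is non-erasing, $y=\sigma^\omega(a)$ and $x=\phi(y)$.

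\subsection{Testing a given period}

\begin{lemma}
\label{lemma:test}
Given $p\geq1$, one can decide whether $x=uv^\omega$ for some words $u$ and $v$ with $|v|=p$, and compute such words if they exist.
\end{lemma}

\begin{proof}
Let $Y$ be a sequence, or a word of length at least $k$. As $\sigma$ is non-erasing,
\begin{equation}
\label{eq:factors}
\Lang_k(\sigma(Y))=\bigcup_{f\in\Lang_k(Y)}\Lang_k(\sigma(f)).
\end{equation}
So the sets $\Lang_k(\sigma^n(Y))$ remain constant once two consecutive ones agree. For $Y=\sigma^k(a)$ they are non-decreasing with union $\Lang_k(y)$. Hence $\Lang_k(y)$ is computable.

Write $y=ay'$, so that $y=\sigma^n(a)\sigma^n(y')$, and put $F_n=\Lang_{p+1}(\sigma^n(y'))$. We get $F_0$ by deleting the first letter of each word of $\Lang_{p+2}(y)$, and the other $F_n$ from \eqref{eq:factors}. These sets are non-increasing, so we can find $m$ with $F_m=F_{m+1}$. Then $F_n=F_m$ for all $n\geq m$.

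As $\phi$ is non-erasing, the suffix $\phi(\sigma^n(y'))$ of $x$ has period $p$ if and only if $\phi(f)$ has period $p$ for all $f\in F_n$. These suffixes start arbitrarily far in $x$. So $x$ has a suffix of period $p$ if and only if the condition holds for $F_m$. In that case we take $u=\phi(\sigma^m(a))$, and for $v$ the next $p$ letters of $x$.
\end{proof}

\subsection{Reduction to a recurrent sequence}

The letters of $y$ are those of $\sigma(a)$. Among the growing ones, choose $c$ such that $\sigma(c)$ has as few distinct letters as possible. Let $sz$ be the limit of $(\sigma^n(c))_n$, as described in Lemma \ref{lemma:limit}. All factors of $z$ are factors of $y$.

\begin{lemma}
\label{lemma:recurrent}
If $z=\sigma^\omega(b)$ is of type {\rm (II)}, then $b$ occurs in the image under $\sigma$ of every growing letter of $z$, and it occurs infinitely often in $z$. For both types, if $x$ is ultimately periodic, then $\phi(z)$ is a periodic suffix of $x$.
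\end{lemma}

\begin{proof}
Suppose $z$ is of type (II). The set $S$ of letters of $\sigma(c)$ contains all letters of $z$. Let $e\in S$ be growing. The letters of $\sigma(e)$ occur in $\sigma^2(c)$, so they belong to $S$. By the choice of $c$ they exhaust $S$, and $b$ is one of them. In particular $b$ occurs in $\sigma(t)$, hence in every $\sigma^n(t)$ with $n\geq1$, hence infinitely often in $z$. It follows that $\sigma^n(b)$ occurs infinitely often in $\sigma^n(z)=z$.

Thus, for both types, each prefix of $z$ occurs infinitely often in $z$, and therefore in $y$. If $x=uv^\omega$, each prefix of $\phi(z)$ is then a prefix of some suffix of $v^\omega$. There are finitely many such suffixes, so one of them equals $\phi(z)$.
\end{proof}

Call an integer $P$ a {\em period bound} if $\phi(z)$ either is not periodic or has least period at most $P$. In view of Lemmas \ref{lemma:test} and \ref{lemma:recurrent}, our task is to prove the following.

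\begin{prop}
\label{prop:bound}
A period bound can be computed.
\end{prop}

For type (I) we take $P=|\phi(t)|$. In the next three subsections $z=\sigma^\omega(b)$ is of type (II).

\subsection{Return words and their lengths}

Cutting $z$ before each occurrence of $b$ gives $z=r_0r_1r_2\cdots$. The words $r_i$ are the {\em return words}, and $R$ denotes their set, which may be infinite. Since $\sigma(z)=z$ and $\sigma(b)$ begins with $b$, the image under $\sigma$ of a return word is a product of return words. Its decomposition is again found by cutting before each $b$.

We set $h_n=\phi\circ\sigma^n$ and $\ell_n(u)=|h_n(u)|$. Note that $h_n(z)=\phi(z)$ for all $n$, and that $\ell_n(b)$ increases to infinity.

\begin{lemma}
\label{lemma:divides}
Suppose $\phi(z)$ is periodic with least period $p$. If $\ell_n(b)\geq p$, then $p$ divides $\ell_n(r)$ for all $r\in R$.
\end{lemma}

\begin{proof}
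The sequences $h_n(r_ir_{i+1}\cdots)$, $i\geq0$, are suffixes of $\phi(z)$, so they have period $p$. They all begin with $h_n(b)$, so they are all equal to $\phi(z)$. Hence $\phi(z)=h_n(r_i)\phi(z)$, and $\ell_n(r_i)$ is a period of $\phi(z)$.
\end{proof}

\begin{lemma}
\label{lemma:infinite}
There is an algorithm that either computes a period bound, or finds that $R$ is finite and computes it.
\end{lemma}

\begin{proof}
Call two return words $r$ and $r'$ {\em twins} if each growing letter occurs equally often in both, while $\ell_1(r)\neq\ell_1(r')$. For twins we have
$$
\ell_n(r)-\ell_n(r')=\ell_1(r)-\ell_1(r')\quad\hbox{for all } n\geq1,
$$
because the growing letters cancel and $\ell_n(e)=\ell_1(e)$ for every other letter $e$. By Lemma \ref{lemma:divides}, $|\ell_1(r)-\ell_1(r')|$ is then a period bound.

We claim that twins exist if $R$ is infinite. In $z=\sigma(z_0)\sigma(z_1)\cdots$, growing letters occur only in the pieces $\sigma(z_j)$ with $z_j$ growing. Each of these pieces contains $b$, by Lemma \ref{lemma:recurrent}, so each $r_i$ meets at most two of them. The number of occurrences of growing letters in a return word is therefore bounded. So infinitely many return words contain the same growing letters with the same multiplicities. As $\ell_1(r)\geq|r|$, two of them are twins.

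Let $R_n$ be the set of return words in the decomposition of the prefix $\sigma^n(r_0)$ of $z$. These sets are computable and non-decreasing, their union is $R$, and each one determines the next. Compute them until twins appear or $R_n=R_{n+1}$. By the claim this process stops, and in the second event $R=R_n$.
\end{proof}

From now on $R$ is finite and known, with $d$ elements. Replacing $\sigma$ by a power, which changes neither $z$ nor $R$, we may assume that $rb$ occurs in $\sigma(b)$ for every $r\in R$. The notations $h_n$ and $\ell_n$ now refer to this power, and Lemma \ref{lemma:divides} remains valid.

Let $M_{r,r'}$ be the number of times $r'$ appears in the decomposition of $\sigma(r)$. Since $\sigma(r)$ begins with $\sigma(b)$, all entries of the $d\times d$ matrix $M$ are at least $1$. Let $K$ be its largest row sum. The column vectors $L_n=(\ell_n(r))_{r\in R}$ satisfy $L_{n+1}=ML_n$, and
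\begin{equation}
\label{eq:growth}
\max_{r\in R}\ell_{n+1}(r)\leq K\max_{r\in R}\ell_n(r),\qquad \max_{r\in R}\ell_n(r)\leq\ell_{n+1}(b).
\end{equation}
We can check whether $L_d$ is an eigenvector of $M$, and we treat the two cases in turn.

\subsection{The case of varying proportions}

\begin{lemma}
\label{lemma:ratios}
If $L_d$ is not an eigenvector of $M$, a period bound can be computed.
\end{lemma}

\begin{proof}
Put
$$
q_n(r)=\frac{\ell_{n+1}(r)}{\ell_n(r)}\quad\hbox{and}\quad\delta_n=\max_{r\in R}q_n(r)-\min_{r\in R}q_n(r).
$$
If $\delta_n=0$, then $M^n(M-qI)L_0=0$ for some number $q$. Since $\ker M^n\subset\ker M^d$ for every $d\times d$ matrix, this gives $(M-qI)L_d=0$, which is excluded. So $\delta_n>0$ for all $n$.

The identity
$$
q_{n+1}(r)=\sum_{r'\in R}\frac{M_{r,r'}\,\ell_n(r')}{\ell_{n+1}(r)}\;q_n(r')
$$
expresses $q_{n+1}(r)$ as a weighted mean of the $q_n(r')$. If $\rho\in R$ maximizes $\ell_n$, then by \eqref{eq:growth} the weight of $q_n(\rho)$ is at least $1/K$, for every $r$. So all the $q_{n+1}(r)$ lie in the interval $\frac1K q_n(\rho)+(1-\frac1K)[\min q_n,\max q_n]$, and
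$$
\delta_{n+1}\leq(1-1/K)\,\delta_n .
$$
We can therefore compute $m\geq1$ with $\delta_m\leq K^{-4}$. We show that $\ell_m(b)$ is a period bound.

Suppose that $\phi(z)$ has least period $p>\ell_m(b)$, and let $N$ be the least integer with $\ell_N(b)\geq p$. Then $N>m\geq1$, and \eqref{eq:growth} gives, for all $r\in R$,
$$
\ell_N(r)\leq K^2\max_{r'\in R}\ell_{N-2}(r')\leq K^2\,\ell_{N-1}(b)<K^2p .
$$
By Lemma \ref{lemma:divides}, $p$ divides both $\ell_N(r)$ and $\ell_{N+1}(r)$. So each $q_N(r)$ is a fraction with denominator less than $K^2$. Two distinct such fractions differ by more than $K^{-4}$. This contradicts $0<\delta_N\leq K^{-4}$.
\end{proof}

\subsection{The case of fixed proportions}

\begin{lemma}
\label{lemma:blocks}
If $L_d$ is an eigenvector of $M$, a period bound can be computed.
\end{lemma}

\begin{proof}
The vectors $L_k$, $k\geq d$, are all proportional. So, if $g_k$ is the greatest common divisor of the entries of $L_k$, we have $\ell_k(r)=g_k\kappa_r$ with positive integers $\kappa_r$ independent of $k\geq d$. Cut each word $h_k(r)$ into $\kappa_r$ blocks of length $g_k$, and label these blocks $(r,1),\dots,(r,\kappa_r)$. Let $\sim_k$ be the equivalence relation on the set of all labels that records which blocks are equal as words. The set of labels is finite and independent of $k$, so we can find $n>m\geq d$ such that $\sim_m$ and $\sim_n$ coincide. We show that $\ell_m(r_0)$ is a period bound.

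If $Z$ is an infinite product of return words, then $h_k(Z)$ is a product of blocks of length $g_k$, and the sequence of their labels does not depend on $k$. Comparing block by block, we get, for any two such products,
$$
h_m(Z)=h_m(Z')\iff h_n(Z)=h_n(Z').
$$
Take $Z=z$ and $Z'=\sigma^j(r_1r_2\cdots)$, with $j\geq0$. Since $z=\sigma^j(r_0)Z'$, the equality $h_k(Z)=h_k(Z')$ says that $\ell_{k+j}(r_0)$ is a period of $\phi(z)$. Consequently, for all $i\geq m$, the integer $\ell_i(r_0)$ is a period of $\phi(z)$ if and only if $\ell_{i+n-m}(r_0)$ is.

If $\phi(z)$ is periodic, then $\ell_i(r_0)$ is a period for all large $i$, by Lemma \ref{lemma:divides}. Going down by steps of $n-m$, we find that $\ell_m(r_0)$ is a period.
\end{proof}

Lemmas \ref{lemma:infinite}, \ref{lemma:ratios} and \ref{lemma:blocks} together prove Proposition \ref{prop:bound}.

\begin{theo}
\label{theo:fixed}
Let $\sigma$ be normal and prolongable on $a$, and let $\phi$ be non-erasing. One can decide whether $x=\phi(\sigma^\omega(a))$ is ultimately periodic and, if it is, compute $u$ and $v$ with $x=uv^\omega$.
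\end{theo}

\begin{proof}
Compute a period bound $P$. By Lemma \ref{lemma:recurrent}, $x$ is ultimately periodic if and only if it has a suffix with a period $p\leq P$. Apply Lemma \ref{lemma:test} to $p=1,\dots,P$.
\end{proof}

\section{Ultimate periodicity for arbitrary HD$0$L systems}
\label{section4}

Now $(\sigma,\phi,w)$ is any input of the problem.

\begin{lemma}
\label{lemma:normal}
One can compute $k\geq1$ and, for each $0\leq i<k$, a normal endomorphism $\sigma_i$, a non-erasing morphism $\phi_i$ and a word $w_i$ such that
$$
\phi(\sigma^{k(n+1)+i}(w))=\phi_i(\sigma_i^n(w_i))\quad\hbox{for all } n\geq0 .
$$
\end{lemma}

\begin{proof}
We have $\iota\circ\sigma=\iota\circ\sigma\circ\iota$, because the image of a repeated letter brings no new letter. Let $T$ be the map $\iota\circ\sigma$ from the finite set $\iota(A^*)$ to itself, so that $\iota\circ\sigma^n=T^n\circ\iota$. Find $k\geq1$ with $T^{2k}=T^k$, and put $\tau=\sigma^k$. Then $\iota\circ\tau^2=\iota\circ\tau$.

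Fix $i$ and put $\psi=\phi\circ\sigma^{k+i}$. For a letter $c$, the words $\tau^{n+1}(c)$, $n\geq0$, all contain the same letters. So the words $\psi(\tau^n(c))=\phi(\sigma^i(\tau^{n+1}(c)))$, $n\geq 0$, are either all empty or all non-empty. Let $A_i$ be the (possibly empty) set of letters $c$ with $\psi(c)\neq\epsilon$, and let $\pi:A^*\to A_i^*$ delete the other letters. If $c\notin A_i$, then $\psi(\tau(c))=\epsilon$, that is, $\pi(\tau(c))=\epsilon$.

Let $\sigma_i$ and $\phi_i$ be the restrictions of $\pi\circ\tau$ and $\psi$ to $A_i^*$, and let $w_i=\pi(w)$. Then $\pi\circ\tau=\sigma_i\circ\pi$ and $\psi=\phi_i\circ\pi$, which gives the stated formula. For $c\in A_i$, the words $\phi_i(c)=\psi(c)$ and $\phi_i(\sigma_i(c))=\psi(\tau(c))$ are non-empty, so $\phi_i$ and $\sigma_i$ are non-erasing. Finally $\iota$ commutes with $\pi$, so for $u\in A_i^*$ we have
\[
\iota(\sigma_i^2(u))=\pi(\iota(\tau^2(u)))=\pi(\iota(\tau(u)))=\iota(\sigma_i(u)).\qedhere
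\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Apply Lemma \ref{lemma:normal}. The answer is positive if and only if the $k$ sequences of words $(\phi_i(\sigma_i^n(w_i)))_n$ converge to one and the same ultimately periodic sequence.

If some $w_i$ is stable for $\sigma_i$, the corresponding words have bounded length and the answer is negative. Otherwise Lemma \ref{lemma:limit} shows that each of the $k$ sequences converges, and gives its limit in the form $\phi_i(s)\phi_i(t)^\omega$ or $\phi_i(s)\phi_i(\sigma_i^\omega(b))$. Using Theorem \ref{theo:fixed} for the second form, we either find a limit that is not ultimately periodic, and the answer is negative, or write all the limits as $u_iv_i^\omega$.

It remains to check that these limits are equal. This is a finite test, since $u_iv_i^\omega=u_jv_j^\omega$ if and only if the two sequences agree on their first $\max(|u_i|,|u_j|)+|v_i||v_j|$ letters.
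\end{proof}

\end{document}
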